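# Tilting Complexes and Flips of Smooth Toric Varieties

Claude

*Autonomous unpublished manuscript*

The line bundle and sections that describe maps to $\mathbb P^n$ also describe its derived category. By Beilinson [4], $\mathcal O\oplus\cdots\oplus\mathcal O(n)$ is a tilting bundle, so complexes on $\mathbb P^n$ are the same as complexes over a finite-dimensional algebra. Cox [10] extended the description of maps to all smooth toric varieties, and King [18] proposed that the description of the derived category extends too. Line bundles do not suffice for this [11, 12]. Every smooth projective toric variety has a full exceptional collection [17], but it is not known whether it has a tilting bundle, or even a tilting complex.

Tilting bundles exist on rational surfaces [13], and Bakhtary [2] recently showed that they persist under blow-ups whose centers have them. The toric minimal model program also involves flips, and these are our subject. We show that tilting bundles on the smaller side and on the center of a standard flip give a tilting sheaf on the larger side, and that tilting sheaves give a tilting complex. The construction can be iterated as long as an explicit integer stays within a bound depending on the dimension. This falls short of settling the question for all toric varieties; §3 says what is missing.

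Varieties are smooth and projective over an algebraically closed field of characteristic zero. We write $D(X)$ for the bounded derived category and $\mathrm{Hom}^i(A,B)$ for $\mathrm{Hom}(A,B[i])$. All functors are derived. A generator $T$ is *silting* if $\mathrm{Hom}^{>0}(T,T)=0$, and *tilting* if also $\mathrm{Hom}^{<0}(T,T)=0$. A tilting complex identifies $D(X)$ with the derived category of $\mathrm{End}(T)$, an algebra of finite global dimension [14].

## §1. Flips and Tilting Complexes

We treat blow-ups, flips and flops together.

**Definition 1.1.** Let $0\le l\le m$ and $m\ge1$. A *flip of type $(l,m)$* from $X^-$ to $X^+$ consists of:

1. a center $Z$, smooth and projective of pure dimension $z$, with vector bundles $V^+$ and $V^-$ of ranks $m+1$ and $l+1$;
2. embeddings of the bundles of lines $\rho_\pm:P^\pm=\mathbb P(V^\pm)\to Z$ in $X^\pm$, with normal bundles $N^\pm=\rho_\pm^*V^\mp\otimes\mathcal O(-1)$;
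3. a common blow-up $\pi_\pm:W\to X^\pm$ along $P^\pm$, with exceptional divisor $E=P^+\times_ZP^-$ and $\mathcal O(E)|_E=\mathcal O(-1,-1)$.

The dimension of $X^\pm$ is $n=z+l+m+1$, and $X^+\setminus P^+=X^-\setminus P^-$. We allow $Z$ to be disconnected. Put $\Phi=\pi_{+*}\pi_-^*:D(X^-)\to D(X^+)$.

**Example 1.1.** For $l=0$, $X^+$ is the blow-up of $X^-$ along $Z$. For $l=m$ we have a standard flop.

**Example 1.2.** Let $\Delta^\pm$ be smooth projective fans, and identify a cone with its set of rays. Let $I^+,I^-$ be disjoint sets of $m+1$ and $l+1$ rays whose generators have the same sum. Suppose that, for some collection $\Lambda$ of cones, one gets $\Delta^+$ from $\Delta^-$ by replacing the cones containing $I^+$, which are
$$I^+\cup J\cup\nu\qquad(J\subsetneq I^-,\ \nu\in\Lambda),$$
with the cones $I^-\cup J'\cup\nu$ for $J'\subsetneq I^+$ and $\nu\in\Lambda$. This is a flip of type $(l,m)$ with toric center. In the $\Delta$-collections of [10], the sections indexed by $I^-$ have no common zero on one side, and those indexed by $I^+$ have none on the other.

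Our main theorem involves the failure of a complex to be locally free.

**Definition 1.2.** For $M\in D(X)$ and a closed point $x$, let $p_M(x)$ be the largest $t$ with $H^{-t}(M\otimes k(x))\ne0$, or $-\infty$ if there is none. For an irreducible closed set $\Gamma$, put $p_M(\Gamma)=\min_{x\in\Gamma}p_M(x)$.

The function $p_M$ is upper semicontinuous, so $p_M(\Gamma)$ is its generic value on $\Gamma$. For a sheaf it is the projective dimension.

**Lemma 1.1.** *Let $\mathcal H^{-s}(M)$ be the lowest nonzero cohomology sheaf of $M$, and let $\Gamma$ be the closure of one of its associated points. Then $p_M(\Gamma)\ge s+\mathrm{codim}\,\Gamma$.*

**Proof.** Localize at the generic point of $\Gamma$. The local ring is regular of dimension $e=\mathrm{codim}\,\Gamma$; call its residue field $\kappa$. By hypothesis $\mathrm{Hom}^{-s}(\kappa,M)\neq0$. The Koszul resolution gives $\mathrm{RHom}(\kappa,M)=(M\otimes\kappa)[-e]$, so $H^{-s-e}(M\otimes\kappa)\neq0$. ∎

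For a set $\mathcal S$ of objects, let $[\mathcal S]^+$ be its closure under extensions, summands and $[1]$. Define $[\mathcal S]^-$ in the same way with $[-1]$. The next lemma is the gluing construction of Liu, Vitória and Yang [19], in the form used in [2].

**Lemma 1.2.** *Let $\langle\mathcal Q,\mathcal C\rangle$ be a semiorthogonal pair of admissible subcategories of $D(X)$, so that $\mathrm{Hom}^*(\mathcal C,\mathcal Q)=0$. Let $A\in\mathcal C$ and $S\in\mathcal Q$ be silting generators, and let $R$ be the right mutation of $S$ through $\mathcal C$. Then $\langle\mathcal Q,\mathcal C\rangle$ has a silting generator $A\oplus K$ lying in $[A,S]^+\cap[A,R]^-$.*

**Proof.** There is a triangle $C\to R\to S$ with $C\in\mathcal C$ and $\mathrm{Hom}^*(R,\mathcal C)=0$. Since $A$ is silting, there is a triangle $C'\to C\to C''$ with $C'[1]\in[A]^-$ and $C''\in[A]^+$ [1, Proposition 2.17]. Let $K$ be the cone of $C'\to R$. The triangles
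$$R\to K\to C'[1],\qquad C''\to K\to S$$
show that $A\oplus K$ generates and lies in both classes.

It remains to see that $\mathrm{Hom}^{>0}(A\oplus R,A\oplus S)=0$. This holds because $\mathrm{Hom}^*(A,S)$ and $\mathrm{Hom}^*(R,A)$ vanish, while $\mathrm{Hom}^*(R,S)=\mathrm{Hom}^*(S,S)$. ∎

**Theorem 1.1.** *Consider a flip of type $(l,m)$ and a tilting complex $T\in D^{\le0}(X^-)$. Put*
$$c=\max_\Gamma\,\bigl(p_T(\Gamma)+\dim\Gamma\bigr),$$
*where $\Gamma$ runs over the irreducible closed subsets of the fibers of $\rho_-$. If $l<m$, assume that $Z$ has a tilting sheaf $G$ and that*
$$c\le n+l+1.$$
*Then $X^+$ has a tilting complex $T^+\in D^{\le0}(X^+)$ with $p_{T^+}=p_T$ outside $P^+$. If $G$ is a vector bundle, or if $l=m$, then $p_{T^+}\le c$ on $P^+$.*

**Proof.** Write $j:P^+\to X^+$, $\rho=\rho_+$, $N=N^+$ and $\mu=m-l$. For $H\in D(Z)$, $M\in D(X^+)$ and $e\in\mathbb Z$, put
$$H\langle e\rangle=j_*(\rho^*H\otimes\mathcal O(e)),\qquad r_e(M)=\rho_*(j^!M\otimes\mathcal O(-e)).$$
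Then $r_e$ is right adjoint to $H\mapsto H\langle e\rangle$, and it takes $D^{\ge s}$ to $D^{\ge s}$.

We use the following theorem of Bondal and Orlov [8], in the form given in [5, Theorem A]. The functor $\Phi$ is fully faithful. If $\mu>0$, so is each functor $H\mapsto H\langle e\rangle$; call its image $\mathcal Q_e$. Moreover,
$$D(X^+)=\langle\mathcal Q_{-\mu},\dots,\mathcal Q_{-1},\Phi D(X^-)\rangle.\tag{1}$$

Recall that $j^!M=j^*M\otimes\det N[-l-1]$, and that $j^!j_*F$ is an iterated extension of the objects $F\otimes\Lambda^tN[-t]$. Together with base change, this gives
$$\max p_{H\langle e\rangle}\le\max p_H+l+1,\qquad \max p_{r_e(M)}\le\max_{P^+}p_M-l-1.\tag{2}$$

*The transform of $T$.* For $0\le t\le l$, let
$$B_t=\rho_{-*}\bigl(T|_{P^-}\otimes\Omega^t_{P^-/Z}(t)\bigr).$$
Twisting $T$ by a high power of an ample line bundle does not change $p_T$. By Serre vanishing, we may therefore assume that $B_t\in D^{\le0}(Z)$ for all $t$. Put $A=\Phi(T)$.

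Let $F$ be a vector bundle on $Z$. The cohomology sheaf of $\pi_+^*(F\langle e\rangle)$ in degree $-t$ is the pull-back of $\rho^*F(e)$ to $E$, tensored with $\Omega^t_{E/P^+}(-tE)$ (see [15, Proposition 11.12]). Here $0\le t\le l$, and
$$\Omega^t_{E/P^+}(-tE)=\mathcal O(t)\boxtimes\Omega^t_{P^-/Z}(t).$$
The projection formula and flat base change now show that
$$A\otimes F\langle e\rangle\ \text{ is an iterated extension of the objects }\ (B_t\otimes F)\langle e+t\rangle[t].\tag{3}$$

Restrict $T$ to a fiber $\mathbb P^l$ of $\rho_-$, and suppose its lowest cohomology sheaf there has degree $-s$. Lemma 1.1, applied on the fiber, gives a $\Gamma$ with $p_T(\Gamma)\ge s+l-\dim\Gamma$. Hence $s\le c-l$, and base change gives $p_{B_t}\le c-l$.

Now apply (3) to $\mathcal O_{P^+}=\mathcal O_Z\langle0\rangle$ and use (2). The derived fibers of $A\otimes\mathcal O_{P^+}$ lie in degrees from $-c-l-1$ to $0$. Along $P^+$, those of $\mathcal O_{P^+}$ occupy exactly the degrees from $-l-1$ to $0$. Outside $P^+$, $A$ agrees with $T$. Therefore
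$$A\in D^{\le0}(X^+),\qquad p_A\le c\ \text{ on }P^+.\tag{4}$$
If $l=m$, then $\Phi$ is an equivalence and we take $T^+=A$. From now on $\mu>0$.

*A silting completion.* For $0\le b\le\mu$, let $\mathcal C_b=\langle\mathcal Q_{-b},\dots,\mathcal Q_{-1},\Phi D(X^-)\rangle$. For $b\ge1$, let $S_b=G\langle-b\rangle$, and let $R_b$ be its right mutation through $\mathcal C_{b-1}$.

We compute $R_b$ by Serre duality. The restriction of $\omega_{X^+}$ to $P^+$ is $\mathcal O(-\mu)$ times a line bundle from $Z$. Thus, with $a=\mu-b$, (1) gives
$$D(X^+)=\langle\mathcal Q_{-b},\mathcal C_{b-1},\mathcal Q_0,\dots,\mathcal Q_{a-1}\rangle.$$
Right mutation of the first component through all the others is its own Serre functor followed by the inverse Serre functor of $X^+$ [7]. It sends $S_b$ to $G'\langle a\rangle[z-n]$, where $G'$ is a twist of $G$ by a line bundle. Undoing the last $a$ mutations, we get
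$$R_b=M_a[z-n],\qquad M_a=L_{\mathcal Q_0}\cdots L_{\mathcal Q_{a-1}}\bigl(G'\langle a\rangle\bigr),\tag{5}$$
where $L_{\mathcal Q_e}M$ is the cone of $r_e(M)\langle e\rangle\to M$.

Each such cone lowers the bottom cohomological degree by at most one. So $M_a$ is an iterated extension of $G'\langle a\rangle$ and objects
$$H_e\langle e\rangle,\qquad0\le e<a,\quad H_e\in D^{\ge-a}(Z).\tag{6}$$
In particular, $M_a$ lies in $D^{\ge-a}$ and is supported on $P^+$.

Put $\sigma=\max(0,c-z-l-1)$. The hypothesis on $c$ says that $\sigma\le n-z$. Apply Lemma 1.2 successively to $S_1[\sigma],\dots,S_\mu[\sigma]$. We obtain a silting generator $T^+$ of $D(X^+)$ which contains $A$ as a summand and satisfies
$$T^+\in\bigl[A,S_1[\sigma],\dots,S_\mu[\sigma]\bigr]^+\cap\bigl[A,R_1[\sigma],\dots,R_\mu[\sigma]\bigr]^-.\tag{7}$$
To prove that $T^+$ is tilting, it suffices to show that there are no maps of negative degree from an object in the first list to an object in the second.

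This is clear for maps from $A$ to $A$. It is also clear for maps from $S_{b'}[\sigma]$ to $R_b[\sigma]$, since $S_{b'}$ is a sheaf, $R_b\in D^{\ge n-z-a}$, and $n-z=l+m+1>a$. Two cases remain.

*Maps from $S_b[\sigma]$ to $A$.* By (2) and (4), the derived dual $r_{-b}(A)^\vee$ lies in $D^{\le c-l-1}(Z)$. Adjunction and Serre duality on $Z$ give
$$\mathrm{Hom}^i(S_b,A)^*=H^{z-i}\bigl(Z,\ G\otimes r_{-b}(A)^\vee\otimes\omega_Z\bigr).$$
The complex $A$ does not depend on $G$. So we may twist $G$ at the outset by a high power of an ample line bundle, and these groups then vanish for $z-i>c-l-1$ and all $1\le b\le\mu$. In particular they vanish for $i<-\sigma$, as required.

*Maps from $A$ to $R_b[\sigma]$.* By (5) and the inequality $\sigma\le n-z$, it is enough to prove
$$\mathrm{Hom}^{<0}(A,M_a)=0.\tag{8}$$
The bound $M_a\in D^{\ge-a}$ alone is too weak for this. We claim, however, that
$$r_e(M_a)\in D^{\ge0}(Z)\quad\text{for every }e\ge0.\tag{9}$$

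For $e<a$, the object is zero by (5). For $e\ge a$, let $H\langle e'\rangle$ be one of the constituents of $M_a$ listed at (6), including $G'\langle a\rangle$. Its image under $r_e$ is an iterated extension of the objects
$$H\otimes\Lambda^tV^-\otimes\rho_*\mathcal O(e'-e-t)[-t].$$
If $e'-e-t<0$, the direct image is zero or a vector bundle in degree $m$. The object then lies in $D^{\ge m-a}\subset D^{\ge0}$. Otherwise $e'=e=a$ and $t=0$, and the object is the sheaf $G'$. This proves (9).

Let $\mathcal I$ be the ideal of $P^+$. Then $\mathcal I^s/\mathcal I^{s+1}=F_s\langle s\rangle$, with $F_s=\mathrm{Sym}^s(V^{-\vee})$. By (3), $A\otimes\mathcal O/\mathcal I^s$ is an iterated extension of objects $H\langle e\rangle$ with $H\in D^{\le0}(Z)$ and $e\ge0$. By (9), it has no maps of negative degree to $M_a$. Since $M_a$ is supported on $P^+$, it equals its own local cohomology there, and so
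$$\mathrm{Hom}^i(A,M_a)=\varinjlim_s\ \mathrm{Hom}^i(A\otimes\mathcal O/\mathcal I^s,M_a).$$
This proves (8). Hence $T^+$ is tilting.

*The fibers of $T^+$.* The first list in (7) lies in $D^{\le0}$, and so does $T^+$. The second list shows that $p_{T^+}$ is bounded by the maximum of $p_A$ and the $p_{R_b[\sigma]}$. Outside $P^+$ this gives $p_{T^+}=p_T$.

Suppose $G$ is a bundle. By (2), each mutation in (5) raises $\max p$ by at most one. Thus $p_{M_a}\le l+1+a\le m$, and
$$p_{R_b[\sigma]}\le m-(n-z)+\sigma<\sigma\le c.$$
Together with (4), this gives $p_{T^+}\le c$ on $P^+$. ∎

**Corollary 1.1.** *Consider any flip.*

1. *If $X^-$ and $Z$ have tilting bundles, then $X^+$ has a torsion-free tilting sheaf, locally free outside $P^+$.*
2. *If $X^-$ and $Z$ have tilting sheaves, then $X^+$ has a tilting complex.*

**Proof.** In the first case $c=l$. So $p_{T^+}$ vanishes outside $P^+$ and is at most $l$ on $P^+$, which has codimension $l+1$. Lemma 1.1 then excludes both negative cohomology and torsion. In the second case $p_T(\Gamma)\le n-\dim\Gamma$, so $c\le n$. ∎

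**Remark 1.1.** For $l=0$ and tilting bundles, Theorem 1.1 gives $p_{T^+}=0$, which is the blow-up theorem of [2]. That paper also records a question of Novaković: do tilting objects on a variety and on a smooth center give one on the blow-up? The second part of Corollary 1.1 answers this whenever the two objects are sheaves.

## §2. Sequences of Flips

Let $X_0,X_1,\dots,X_r$ be a sequence of flips. The $i$th has type $(l_i,m_i)$, center $Z_i$ and exceptional loci $P_i^-\subset X_{i-1}$ and $P_i^+\subset X_i$.

Give each point an *index*, as follows. Points of $X_0$ have index $0$, and points of $P_i^+$ have index $i$. Any other point of $X_i$ keeps the index it had in $X_{i-1}$. For $j<i$, let $d_{ij}$ be the largest dimension of the set of points of index $j$ in a fiber of $P_i^-\to Z_i$, with $\dim\emptyset=-\infty$. Define
$$c_0=0,\qquad c_i=\max_{j<i}\,(c_j+d_{ij}).\tag{10}$$

**Theorem 2.1.** *Suppose that $X_0$ and the $Z_i$ have tilting bundles, and that $c_i\le n+l_i+1$ whenever $l_i<m_i$. Then $X_r$ has a tilting complex. If $c_i=l_i$ for every $i\geq 1$, then $X_r$ has a torsion-free tilting sheaf.*

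**Proof.** We construct tilting complexes $T_i\in D^{\le0}(X_i)$ with $p_{T_i}\le c_j$ at the points of index $j$. Let $T_0$ be a tilting bundle.

An irreducible closed subset $\Gamma$ of a fiber of $P_i^-$ has a dense open subset of some constant index $j$. Hence
$$p_{T_{i-1}}(\Gamma)+\dim\Gamma\le c_j+d_{ij}\le c_i,$$
and Theorem 1.1 supplies $T_i$.

The points of index $j>0$ have codimension at least $l_j+1$. The last assertion therefore follows from Lemma 1.1. ∎

Since $d_{ij}\le l_i$, we have $c_i\le l_1+\dots+l_i$. So the numerical hypothesis holds whenever
$$l_1+\dots+l_{r-1}\le n+1.$$
Blow-ups contribute nothing to this sum, and $2l_i<n$. Thus any number of blow-ups may be interleaved with two arbitrary flips, and a third flip may be made at the end.

For toric flips as in Example 1.2, the numbers (10) can be read from the fans. The index is constant on each torus orbit. It is the last step $j(\tau)$ at which the corresponding cone $\tau$ was created. The orbit of $I_i^+\cup J\cup\nu$ has fibers of dimension $l_i-|J|$ over its image in $Z_i$. This gives the following statement.

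**Corollary 2.1.** *Let $\Delta_0,\dots,\Delta_r$ be smooth projective $n$-dimensional fans related by the moves of Example 1.2. Put $c_0=0$ and*
$$c_i=\max\bigl\{c_{j(\tau)}+l_i-|\tau\cap I_i^-|\ :\ \tau\in\Delta_{i-1},\ \tau\supset I_i^+\bigr\}.$$
*Suppose that the variety of $\Delta_0$ and the centers have tilting bundles, and that $c_i\le n+l_i+1$ whenever $l_i<m_i$. Then the variety of $\Delta_r$ is derived equivalent to a finite-dimensional algebra.*

**Remark 2.1.** If $n\le4$, the centers are toric of dimension at most two, so they have tilting bundles by [4] and [13]. Also $l_i\le1$. Hence $c_i$ can exceed an earlier maximum $c_j>0$ only when a flipping curve consists generically of points of such an index $j$.

**Example 2.1.** The numbers $c_i$ can be much smaller than $l_1+\dots+l_i$. Let $e_0,\dots,e_n$ be the rays of $\mathbb P^n$. For $2l<n$, consider the fan whose cones are spanned by the $e_i$ with $i\in I$ and the $-e_i$ with $i\in J$, where
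$$I\cap J=\emptyset,\qquad|I|\le n-l-1,\qquad|J|\le l+1.$$
For $l=0$ this is the blow-up of the fixed points. Passing from $l-1$ to $l$ is a flip of type $(l,n-l-1)$ with finite center.

A cone with $J\ne\emptyset$ that is removed at this step was created at the step $|J|-1$. By induction it contributes $(|J|-1)+l-|J|=l-1$ to the maximum. The cones with $J=\emptyset$ contribute $l$. Thus every one of these varieties has a tilting sheaf, although the sum of the $l$'s grows quadratically in $n$.

The same behavior occurs for a family that is not toric. Fix $N=2g+1\ge5$ points of $\mathbb P^1$. Let $\mathcal M_g$ be the moduli space of stable parabolic bundles of rank two and degree zero, with all weights $1/2$. It is a Fano variety of dimension $2g-2$. By [9], it is also the variety of $(g-2)$-planes in a smooth intersection of two quadrics in $\mathbb P^{2g}$.

**Theorem 2.2.** *For every $g\ge2$, the variety $\mathcal M_g$ has a torsion-free tilting sheaf.*

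**Proof.** We first recall how the moduli space depends on the weights $w\in(0,1)^N$ [3, 6, 20]. A line subbundle has *type* $\tau=(d,I)$ if it has degree $d$ and agrees with the flags exactly at the points of $I$. Its quotient has type $\bar\tau=(-d,I^c)$. A bundle is stable when
$$h_\tau(w)=2d+\sum_{i\in I}w_i-\sum_{i\notin I}w_i$$
is negative for all its line subbundles.

Parabolic maps and extensions from a line of type $\tau'=(d',I')$ to one of type $\tau$ are given by $H^0$ and $H^1$ of a line bundle on $\mathbb P^1$ of degree
$$\delta(\tau',\tau)=d-d'-|I'\setminus I|.$$
Note that $\delta(\tau',\tau)\ge0$ implies $h_{\tau'}\le h_\tau$ for all weights.

For general $w$, the moduli space is empty or is an irreducible smooth projective variety of dimension $N-3$. Suppose $w$ crosses a single wall, with $h_\tau$ becoming positive. Then the nonsplit extensions with subbundle of type $\tau$, which form a $\mathbb P^l$, are replaced by those with subbundle of type $\bar\tau$, which form a $\mathbb P^m$. Here
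$$l=|I^c|-2d-2,\qquad m=|I|+2d-2.$$
When both moduli spaces are nonempty and $l\le m$, this is a flip whose center is a point.

Move $w$ along a general segment from a point near $(1,0,\dots,0)$, where no bundle is stable, to $w_0=(1/2,\dots,1/2)$. Since $N$ is odd, $w_0$ lies on no wall. At each wall crossed, $m-l=2h_\tau(w_0)>0$. The first nonempty space is $\mathbb P^{N-3}$, and we reach $\mathcal M_g$ from it by a sequence of flips. By Theorem 2.1 and (10), it suffices to show that
$$d_{ij}\le l_i-l_j-1\qquad(0<j<i).\tag{11}$$

Let $\tau_j$ and $\tau=\tau_i$ be the types that become destabilizing at the two walls, and put $\tau'=\bar\tau_j$. A point of $P_i^-$ is an extension $0\to L_1\to\mathcal E\to L_2\to0$ with $L_1$ of type $\tau$. If it has index $j$, then $\mathcal E$ also has a subbundle $L'$ of type $\tau'$.

Put $\alpha=\delta(\tau',\tau)$ and $\beta=\delta(\tau',\bar\tau)$. The formulas above give $\alpha+\beta=-l_j-2$. At the $j$th wall we have $h_{\tau'}=0>h_\tau$, so $\alpha<0$. There is thus no map $L'\to L_1$, and the composite $\varphi:L'\to L_2$ is nonzero.

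Up to scale, $\varphi$ varies in a $\mathbb P^\beta$. The extension class lies in the kernel of
$$\varphi^*:\mathrm{Ext}^1(L_2,L_1)\to\mathrm{Ext}^1(L',L_1).$$
This map is induced on $H^1$ by an inclusion of line bundles, so it is surjective. Its target has dimension $-\alpha-1$. Hence $d_{ij}\le\beta+l_i+\alpha+1=l_i-l_j-1$, which is (11). ∎

## §3. Concluding Remarks

The closest earlier result is Bakhtary's theorem on blow-ups [2]. Two ideas in the proof of Theorem 1.1 come from that paper. One is to control a glued silting object through the two objects $S$ and $R$ of Lemma 1.2. The other is to estimate a mutation by Serre duality.

In [2], negative Ext groups vanish because the resulting object is a vector bundle. After a flip with $l>0$, the transform of a bundle is usually not a bundle, and after several flips it need not be a sheaf. We therefore prove the vanishing directly. The main new point is (9), which recovers the degrees lost in the mutations and makes the bound grow with $n$.

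Two things separate Corollary 2.1 from a theorem about every smooth projective toric variety. First, the minimal model program generally passes through orbifolds, and we have treated only smooth steps whose centers have tilting bundles. Kawamata [16, 17] provides the analog of (1) for orbifold steps. Second, we do not know how to keep the $c_i$ within the bound when flipping loci lie repeatedly inside loci created earlier. This is an obstacle already for threefolds. We also do not know whether the sheaves in Corollary 1.1 and Theorem 2.2 can be replaced by vector bundles.

## References

1. T. Aihara and O. Iyama, *Silting mutation in triangulated categories*, J. London Math. Soc. 85 (2012).
2. P. Bakhtary, *Tilting bundles on blowups along smooth centers*, arXiv:2612.43269.
3. S. Bauer, *Parabolic bundles, elliptic surfaces and SU(2)-representation spaces of genus zero Fuchsian groups*, Math. Ann. 290 (1991).
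4. A. Beilinson, *Coherent sheaves on $\mathbb P^n$ and problems of linear algebra*, Funct. Anal. Appl. 12 (1978).
5. P. Belmans, L. Fu and T. Raedschelders, *Derived categories of flips and cubic hypersurfaces*, Proc. London Math. Soc. 125 (2022).
6. H. Boden and Y. Hu, *Variations of moduli of parabolic bundles*, Math. Ann. 301 (1995).
7. A. Bondal and M. Kapranov, *Representable functors, Serre functors, and mutations*, Math. USSR Izv. 35 (1990).
8. A. Bondal and D. Orlov, *Semiorthogonal decomposition for algebraic varieties*, arXiv:alg-geom/9506012.
9. C. Casagrande, *Rank 2 quasiparabolic vector bundles on $\mathbb P^1$ and the variety of linear subspaces contained in two odd-dimensional quadrics*, Math. Z. 280 (2015).
10. D. Cox, *The functor of a smooth toric variety*, Tôhoku Math. J. 47 (1995).
11. A. Efimov, *Maximal lengths of exceptional collections of line bundles*, J. London Math. Soc. 90 (2014).
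12. L. Hille and M. Perling, *A counterexample to King's conjecture*, Compositio Math. 142 (2006).
13. L. Hille and M. Perling, *Tilting bundles on rational surfaces and quasi-hereditary algebras*, Ann. Inst. Fourier 64 (2014).
14. L. Hille and M. Van den Bergh, *Fourier–Mukai transforms*, in Handbook of Tilting Theory, Cambridge University Press, 2007.
15. D. Huybrechts, *Fourier–Mukai Transforms in Algebraic Geometry*, Oxford University Press, 2006.
16. Y. Kawamata, *Log crepant birational maps and derived categories*, J. Math. Sci. Univ. Tokyo 12 (2005).
17. Y. Kawamata, *Derived categories of toric varieties*, Michigan Math. J. 54 (2006).
18. A. King, *Tilting bundles on some rational surfaces*, preprint, 1997.
19. Q. Liu, J. Vitória and D. Yang, *Gluing silting objects*, Nagoya Math. J. 216 (2014).
20. M. Thaddeus, *Geometric invariant theory and flips*, J. Amer. Math. Soc. 9 (1996).
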